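\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\hn}{{\mathcal H}^{N-1}}
\newcommand{\leb}{{\mathcal L}^N}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\1}{{\mathds 1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\tsub}{\,\tilde{\subseteq}\,}
\newcommand{\Sg}[2]{S^{#1}(#2)}
\newcommand{\res}{\mathbin{\llcorner}}

\title[The size effect in quasistatic fracture]
{A short proof of the size effect in quasistatic growth of fractures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
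\begin{abstract}
We give a short proof of a theorem of A.~Giacomini: under antiplanar shear,
time discrete evolutions of cohesive fractures in larger and larger bodies
converge, after rescaling, to a quasistatic evolution for Griffith's energy.
The main step is a transfer of jump given by one formula, in which the competitor
is replaced by its reflection on the symmetric difference of two level sets.
Only textbook properties of $BV$ functions are used.
\end{abstract}
\maketitle
{\small \tableofcontents}

\section{Introduction}
\label{intr}
Large structures break in a more brittle way than small ones made of the same
material. Giacomini \cite{G} proved a precise form of this statement within the
variational theory of Francfort and Marigo \cite{FM}. The purpose of this paper
is to give a simpler proof of his theorem.

Let $\Om\subseteq\R^N$ be the reference configuration, $u$ a scalar displacement
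and $\Gamma$ a crack. The brittle energy, and the cohesive energy of Barenblatt's
type \cite{Ba}, are respectively
$$
\int_\Om|\nabla u|^2\,dx+\hn(\Gamma)
\qquad\text{and}\qquad
\int_\Om|\nabla u|^2\,dx+\int_\Gamma\varphi(\psi)\,d\hn .
$$
Here $\psi(x)$ is the largest opening reached so far at $x$, and $\varphi$ is
concave and increases from $0$ to $1$. A {\it discrete in time evolution} is
obtained by minimizing the cohesive energy, relaxed in $BV$, at the nodes of a
subdivision of $[0,T]$ of mesh at most $\delta$. Let $u_h(t)$ be such an
evolution in $h\Om$, driven by the boundary displacement $\sqrt h\,g(t,x/h)$, and
set $v_h(t,x):=h^{-1/2}u_h(t,hx)$. The result reads as follows; the complete
statement is Theorem \ref{main1}.

\begin{theorem}[Giacomini]
\label{mainintr}
Let $h\to+\infty$ and $\delta\to0$, and suppose that the surface energy density
on the preexisting crack $h\bar\Gamma$, if there is one, tends to $1$. There are
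a subsequence and a quasistatic evolution of brittle fractures $(v(t),K(t))$ in
$\Om$, with data $g$ and $\bar\Gamma$, such that at every time
$\nabla v_h(t)\to\nabla v(t)$ in $L^1(\Om;\R^N)$, and the volume and surface
energies of $u_h(t)$, divided by $h^{N-1}$, tend to
$\int_\Om|\nabla v(t)|^2dx$ and $\hn(K(t))$.
\end{theorem}

The hypothesis on $h\bar\Gamma$ holds for the scaling of the initial opening used
in the proof in \cite{G}. The statement in \cite{G} is printed with another
scaling, for which the limit has to be modified on $\bar\Gamma$. Our proof covers
both (Theorem \ref{main2}). All references to \cite{G} are to the arXiv version.

Brittle evolutions were constructed by Dal Maso and Toader \cite{DMT} for planar
cracks with a bounded number of components, and by Francfort and Larsen \cite{FL}
in $SBV$. The hard point is to keep minimality in the limit: a competitor may
jump for free on the limit crack, so its jump has to be moved onto the
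approximating cracks. The Transfer of Jump of \cite{FL} does this, and it has
been adapted to finite elasticity \cite{DMFT}, to planar linearized elasticity
\cite{FS} and to eigenfracture \cite{DF}. Giacomini and Ponsiglione \cite{GP}
found an alternative based on $\Gamma$-convergence and integral representation.
Building on it, Crismale and Friedrich \cite{CF} have recently obtained
continuous time cohesive evolutions when $\varphi(0^+)>0$, a case disjoint from
the present one.

The only proof of Theorem \ref{mainintr} known to us is that of \cite{G}. It
extracts the limit crack from the $\Gamma$-limit of auxiliary constrained
functionals, and then refines the construction of \cite{FL}. The crack is covered
by small cubes subject to a list of density and flatness conditions, the small
openings are removed by a threshold, and in each cube two hyperplanes are
selected, across which the competitor is reflected. A second
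$\Gamma$-convergence argument treats the initial time.

We transfer the jump in a different way. Suppose that $z_h\to z$, and that both
$z$ and the competitor $w$ jump on a compact subset $\Sigma$ of a $C^1$ graph. Let
$R$ be the reflection across the graph and let $\chi$ be a cut-off function around
$\Sigma$. For a level $c$ between the two traces of $z$, put
\begin{equation}
\label{formula}
w_h:=
\begin{cases}
w\circ R&\text{on }\{z>c\}\,\triangle\,\{z+\chi(z_h-z)>c\},\\
w&\text{elsewhere.}
\end{cases}
\end{equation}
On crossing $\Sigma$, the functions $w$ and $w\circ R$ exchange their traces,
while \eqref{formula} switches from one of them to the other. So the jump on
$\Sigma$ cancels. It reappears on the boundary of the second level set, where the
coarea formula shows that it is almost free. There are no cubes and no flatness
estimates, and the boundary of $\Om$ needs no separate treatment.

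Two further remarks shorten the rest. If areas are weighted by the residual
toughness $1-\varphi(\psi)$, a single estimate (Lemma \ref{sublem}) serves both
for compactness and for the transfer, and no threshold is needed. Moreover the
limit crack can be defined from countably many times, as in \cite{FL}, because
the energy balance shows that one more time adds nothing to it. Thus
$\Gamma$-convergence is not used.

Several ingredients are borrowed. The choice of a level by the coarea formula and
the use of a reflection come from \cite{FL}, and the cancellation in
\eqref{formula} is an instance of the classical addition of boundaries modulo $2$.
The rescaling is that of \cite{G}. Proposition \ref{closure} is the chain rule
argument of Ambrosio \cite{A} and Alberti and Mantegazza \cite{AM}, which is also
used in \cite{G}. The two energy inequalities and the use of monotonicity in time
follow the usual scheme \cite{DMT,FL,DMFT,G}; see \cite{DF} for another passage
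from countably many times to all times. No result of these papers is assumed.

Section \ref{prel} fixes the notation and lists the facts that we quote. Discrete
evolutions are described in Section \ref{discr}. The results are stated in Section
\ref{mainsec} and proved in Section \ref{proofsec}. Section \ref{aux}, which
depends only on Section \ref{prel}, contains the closure property and the transfer
of jump.

\section{Preliminaries}
\label{prel}

{\bf Basic notation.}
Throughout the paper:
\begin{itemize}
\item[-] $\Om\subseteq\R^N$ is a bounded open Lipschitz set,
$\partial_D\Om\subseteq\partial\Om$ is relatively open, and
$\partial_N\Om:=\partial\Om\setminus\partial_D\Om$;
\item[-] $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product of
$L^2(\Om;\R^N)$, and $|A|=\leb(A)$;
\item[-] $A\tsub A'$ means $\hn(A\setminus A')=0$, and a Borel set is
{\it rectifiable} if it is contained in this sense in countably many $C^1$
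hypersurfaces;
\item[-] $\lor$ is the maximum, $\triangle$ is the symmetric difference, and
integrals without a domain are over $\R^N$.
\end{itemize}

\vskip10pt
{\bf Functions of bounded variation.}
We say that $u$ {\it blows up} to $u_0$ at $x$ if $u(x+r\,\cdot)\to u_0$ in
$L^1_{\rm loc}$ as $r\searrow0$. The set $S(u)$ consists of the points at which
$u$ does not blow up to a constant; at the other points the constant is denoted
by $\tilde u(x)$. We call $x$ a {\it jump point} with normal $\nu$ if $u$ blows up
to a function with two distinct values $u^\pm(x)$ on the half-spaces
$\{\pm y\cdot\nu>0\}$. We put $[u]:=u^+-u^-$ at jump points and $[u]:=0$
elsewhere. The essential boundary of a set $E$ is $\partial^*E:=S(\1_E)$.

Besides the compact embedding of $BV$ in $L^1_{\rm loc}$, we use the following
facts on $u\in BV(\R^N)$, for which we refer to \cite[Chapter 3]{AFP}.
\begin{itemize}
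\item[(F1)] The set $S(u)$ is rectifiable. If $G$ is a $C^1$ hypersurface, then
$\hn$-a.e.\ point of $S(u)\cap G$ is a jump point with normal orthogonal to $G$.
We have $Du=\nabla u\,\leb+[u]\nu\,\hn\res S(u)+D^cu$, where the Cantor part $D^cu$
is singular and vanishes on sets of $\sigma$-finite $\hn$ measure. By definition,
$u\in SBV$ if $D^cu=0$.
\item[(F2)] If $\beta\in C^1(\R)$ has bounded derivative, then
$$
D\beta(u)=\beta'(\tilde u)(\nabla u\,\leb+D^cu)
+(\beta(u^+)-\beta(u^-))\nu\,\hn\res S(u).
$$
\item[(F3)] The set $\{u>c\}$ has finite perimeter for a.e.\ $c$, and for every
Borel function $\kappa\ge0$
$$
\int\kappa\,d|Du|=\int_\R\int_{\partial^*\{u>c\}}\kappa\,d\hn\,dc .
$$
\item[(F4)] Let $u\in SBV$ be bounded. If $A$ has finite perimeter, then
$u\1_A\in SBV$ and $\nabla(u\1_A)=\1_A\nabla u$. If $R$ is a bi-Lipschitz $C^1$
diffeomorphism of $\R^N$, then $u\circ R\in SBV$,
$\nabla(u\circ R)=DR^{T}(\nabla u\circ R)$ and $S(u\circ R)=R^{-1}(S(u))$.
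\end{itemize}

For $u\in BV(\Om)$ and $g\in H^1(\Om)$ let
$\Sg{g}{u}:=S(u)\cup\{x\in\partial_D\Om:u(x)\ne g(x)\}$, and let $[u]:=u-g$ on
$\partial_D\Om$, in the sense of traces. Set
$$
X:=\{w\in BV(\R^N):w=0\text{ a.e.\ outside }\Om\},\qquad Y:=X\cap SBV(\R^N).
$$
By the trace theorem, $u\mapsto w:=(u-g)\1_\Om$ maps $BV(\Om)$ onto $X$ and
$SBV(\Om)$ onto $Y$. We have $|D^cw|(\R^N)=|D^cu|(\Om)$ and, up to $\hn$-null sets,
\begin{equation}
\label{ext}
S(w)\setminus\partial_N\Om=\Sg{g}{u},\qquad |[w]|=|[u]|\ \text{ on this set}.
\end{equation}

The next notion expresses that a sequence jumps essentially only where the
material is broken. Let $\theta_h:\R^N\to[0,1]$ be Borel functions with
$\sup_h\int\theta_h\,d\hn<+\infty$. A sequence $z_h\in X$ is {\it subordinate} to
$(\theta_h)$ if it is bounded in $L^\infty$ and there are fields $\eta_h$, bounded
in $L^2(\Om;\R^N)$ and zero outside $\Om$, such that
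\begin{equation}
\label{sub}
\rho_h:=\|\nabla z_h-\eta_h\|_{L^1}+|D^cz_h|(\R^N)
+\int(1-\theta_h)|[z_h]|\,d\hn\to0 .
\end{equation}
Such a sequence is relatively compact in $L^1$, with cluster points in $X$, since
\begin{equation}
\label{bvbound}
|Dz_h|(\R^N)\le\|\eta_h\|\,|\Om|^{1/2}+\rho_h+2\|z_h\|_\infty\int\theta_h\,d\hn .
\end{equation}

\vskip10pt
{\bf Quasistatic evolution of brittle fractures.}
We fix $g\in AC([0,T];H^1(\Om))$ with $\|g(t)\|_\infty\le C$ for all $t$, and a
rectifiable set $\bar\Gamma\subseteq\Om\cup\partial_D\Om$ with
$\hn(\bar\Gamma)<+\infty$. Following \cite{FL}, a {\it quasistatic evolution of
brittle fractures} with these data consists of rectifiable sets
$K(t)\tsub\Om\cup\partial_D\Om$ and functions $v(t)\in SBV(\Om)$ with
$\Sg{g(t)}{v(t)}\tsub K(t)$, such that:
\begin{itemize}
\item[(Q1)] $\bar\Gamma\tsub K(s)\tsub K(t)$ whenever $s\le t$;
\item[(Q2)] $v(0)$ minimizes $\|\nabla v\|^2+\hn(\Sg{g(0)}{v}\setminus\bar\Gamma)$
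in $SBV(\Om)$;
\item[(Q3)] $v(t)$ minimizes $\|\nabla v\|^2+\hn(\Sg{g(t)}{v}\setminus K(t))$ in
$SBV(\Om)$ for every $t$;
\item[(Q4)] the energy $\Es(t):=\|\nabla v(t)\|^2+\hn(K(t))$ is absolutely
continuous, with
$$
\Es(t)=\Es(0)+2\int_0^t(\nabla v(\tau),\nabla\dot g(\tau))\,d\tau .
$$
\end{itemize}
We shall write
$$
M:=\max_t\|\nabla g(t)\|,\qquad V:=\int_0^T\|\nabla\dot g\|\,d\tau,\qquad
\sigma(\delta):=\sup_{0\le t-s\le\delta}\int_s^t\|\nabla\dot g\|\,d\tau .
$$
Then $\sigma(\delta)\to0$ as $\delta\to0$, and for every subdivision $(t_i)$ of
mesh at most $\delta$
\begin{equation}
\label{squares}
\sum_i\|\nabla g(t_i)-\nabla g(t_{i-1})\|^2\le V\sigma(\delta)\le V^2 .
\end{equation}

\section{Discrete in time evolution of cohesive fractures}
\label{discr}
Let $\varphi:[0,+\infty[\,\to[0,1]$ be nondecreasing and concave, with
$\varphi(0)=0$, $a:=\varphi'(0)<+\infty$ and $\varphi(s)\to1$ as $s\to+\infty$. In
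particular $a>0$, and $\varphi(s)>0$ for $s>0$. The relaxed volume energy is
$$
W(u):=\int_\Om f(\nabla u)\,dx+a|D^cu|(\Om),\qquad
f(\zeta):=
\begin{cases}
|\zeta|^2&\text{if }|\zeta|\le a/2,\\
a|\zeta|-a^2/4&\text{if }|\zeta|\ge a/2 .
\end{cases}
$$
Equivalently,
\begin{equation}
\label{infconv}
f(\zeta)=\min_{\xi\in\R^N}\big(|\xi|^2+a|\zeta-\xi|\big),
\end{equation}
and the minimum is attained at the projection $P\zeta$ of $\zeta$ onto the ball
$\{|\xi|\le a/2\}$.

Let $0=t_0<\dots<t_n=T$. Let $\bar\psi\ge0$ be a Borel function vanishing outside
$\bar\Gamma$, and put $\Gamma_{-1}:=\bar\Gamma$, $\psi_{-1}:=\bar\psi$. A
{\it discrete in time evolution} is a family $(u_i,\Gamma_i,\psi_i)_{0\le i\le n}$
such that $\|u_i\|_\infty\le\|g(t_i)\|_\infty$, the function $u_i$ minimizes
\begin{equation}
\label{step}
W(u)+\int_{\Gamma_{i-1}\cup\Sg{g(t_i)}{u}}\varphi(|[u]|\lor\psi_{i-1})\,d\hn
\end{equation}
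in $BV(\Om)$, and $\Gamma_i=\Gamma_{i-1}\cup\Sg{g(t_i)}{u_i}$,
$\psi_i=\psi_{i-1}\lor|[u_i]|$. These are the evolutions constructed in
\cite[Proposition 3.1]{G}. The theorem concerns any given sequence of them, so we
need only the definition.

It is convenient to regard $\partial_N\Om$ as a fully broken crack. We set
\begin{equation}
\label{vars}
\begin{gathered}
z_i:=(u_i-g(t_i))\1_\Om,\qquad
\theta_i:=\varphi(\psi_i)+\1_{\partial_N\Om},\qquad
\xi_i:=P\nabla u_i,\\
W_i:=W(u_i),\qquad \ell_i:=\int\theta_i\,d\hn,\qquad \fs_i:=W_i+\ell_i,
\end{gathered}
\end{equation}
where the definition of $\theta_i$ includes $i=-1$.

\begin{lemma}
\label{steplem}
For $i\ge0$ and $w\in Y$ we have
\begin{equation}
\label{stepmin}
\fs_i\le\|\nabla w+\nabla g(t_i)\|^2+\int\theta_{i-1}\lor\1_{S(w)}\,d\hn .
\end{equation}
For $i\ge1$ and $b_i:=\nabla g(t_i)-\nabla g(t_{i-1})$ we have
\begin{equation}
\label{stepen}
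\fs_i\le\fs_{i-1}+2(\xi_{i-1},b_i)+\|b_i\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ext} we have $\theta_i=\theta_{i-1}\lor\varphi(|[z_i]|)$. Adding
$\hn(\partial_N\Om)$ to \eqref{step}, the minimality of $u_i$ becomes
$$
\fs_i\le W(w+g(t_i))+\int\theta_{i-1}\lor\varphi(|[w]|)\,d\hn
\qquad\text{for all }w\in X.
$$
The choice $w=0$ shows inductively that $\fs_i$ is finite. Since
$f\le|\cdot|^2$ and $\varphi\le1$, we get \eqref{stepmin}. For $w=z_{i-1}$ the last
integral is $\ell_{i-1}$, and \eqref{stepen} follows from the inequality
$f(\zeta+b)\le f(\zeta)+2P\zeta\cdot b+|b|^2$. The latter is obtained by taking
$\xi=P\zeta+b$ in the formula \eqref{infconv} for $f(\zeta+b)$.
\end{proof}

\section{The main results}
\label{mainsec}
Let $h$ run through a sequence of positive numbers tending to $+\infty$, and let
$\delta_h\to0$. For each $h$ consider a discrete in time evolution in
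$\Om_h:=h\Om$, relative to $\varphi$, to a subdivision of mesh at most $\delta_h$,
to the displacement $\sqrt h\,g(t,x/h)$ on $h\partial_D\Om$, and to a preexisting
configuration $(h\bar\Gamma,\bar\psi_h)$. Let $t^h$ be the last node not exceeding
$t$, and let $(u_h(t),\Gamma_h(t),\psi_h(t))$ be the state at that node. We put
$v_h(t,x):=h^{-1/2}u_h(t,hx)$ and
$$
\Es_h(t):=\int_{\Om_h}f(\nabla u_h(t))\,dx
+\int_{\Gamma_h(t)}\varphi(\psi_h(t))\,d\hn+a|D^cu_h(t)|(\Om_h).
$$
On the initial openings we assume that, for some Borel function $\bar\theta$,
\begin{equation}
\label{init}
\varphi(\bar\psi_h(hx))\to\bar\theta(x)\qquad\text{for $\hn$-a.e.\ }x\in\bar\Gamma .
\end{equation}

\begin{theorem}
\label{main1}
Suppose that $\bar\theta=1$ on $\bar\Gamma$. This is the case if
$\bar\Gamma=\emptyset$, or if $\bar\psi_h(x)=\sqrt h\,\bar\gamma(x/h)$ with
$\bar\gamma>0$ on $\bar\Gamma$. Then:
\begin{itemize}
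\item[(a)] $h^{1-N}\Es_h(t)\le(M+V)^2+\hn(\bar\Gamma)$ for all $h$ and $t$;
\item[(b)] $v_h(t)$ is bounded in $BV(\Om)$, uniformly in $h$ and $t$;
\item[(c)] there are a subsequence, independent of $t$, and a quasistatic
evolution of brittle fractures $(v(t),K(t))$ with data $g$ and $\bar\Gamma$, such
that the following holds for every $t\in[0,T]$. We have
$\nabla v_h(t)\to\nabla v(t)$ in $L^1(\Om;\R^N)$. Every weak$^*$ cluster point $v$
of $v_h(t)$ in $BV(\Om)$ belongs to $SBV(\Om)$ and satisfies
$\Sg{g(t)}{v}\tsub K(t)$ and $\nabla v=\nabla v(t)$. Finally
\begin{gather}
\label{bulkconv}
h^{1-N}\int_{\Om_h}f(\nabla u_h(t))\,dx\to\|\nabla v(t)\|^2,\qquad
h^{1-N}|D^cu_h(t)|(\Om_h)\to0,\\
\label{surfconv}
h^{1-N}\int_{\Gamma_h(t)}\varphi(\psi_h(t))\,d\hn\to\hn(K(t)),
\end{gather}
and hence $h^{1-N}\Es_h(t)\to\|\nabla v(t)\|^2+\hn(K(t))$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 4.1]{G}, with the scaling of the initial opening used in
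its proof: in \cite[(5.2)]{G} and thereafter, the rescaled opening
$h^{-1/2}\bar\psi_h(hx)$ is taken to be $\bar\gamma(x)$. Formula \cite[(4.4)]{G}
reads instead $\bar\psi_h(x)=\bar\gamma(x/h)$, which gives
$\bar\theta=\varphi(\bar\gamma)$. The condition $\bar\theta=1$ cannot be dropped.
Indeed for $g=0$ we have $u_h=0$, so that
$h^{1-N}\Es_h(t)\to\int_{\bar\Gamma}\bar\theta\,d\hn$, whereas
$\hn(K(t))\ge\hn(\bar\Gamma)$ by (Q1). In general $\bar\Gamma$ survives as an
interface of toughness $1-\bar\theta$, and the same proof gives the following.

\begin{theorem}
\label{main2}
Let $\bar\theta$ in \eqref{init} be arbitrary, and set $\bar\theta:=0$ on
$(\Om\cup\partial_D\Om)\setminus\bar\Gamma$. Then the conclusions of Theorem
\ref{main1} hold with these changes: in {\rm(Q1)} and {\rm(Q2)}, $\bar\Gamma$ is
replaced by $\{x\in\bar\Gamma:\bar\theta(x)=1\}$; in {\rm(Q2)} and {\rm(Q3)}, $\hn$
is replaced by $(1-\bar\theta)\hn$; in {\rm(Q4)} and {\rm(c)}, $\hn(K(t))$ is
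replaced by $\hn(K(t))+\int_{\bar\Gamma\setminus K(t)}\bar\theta\,d\hn$.
\end{theorem}

\section{Proof of Theorems \ref{main1} and \ref{main2}}
\label{proofsec}
We prove the two theorems together. By a change of variables, $v_h(t)$, with the
cracks $h^{-1}\Gamma_h(t)$ and the openings $h^{-1/2}\psi_h(t,h\,\cdot)$,
interpolates a discrete in time evolution in $\Om$ relative to $g$ and to
$$
\varphi_h(s):=\varphi(\sqrt h\,s),\qquad a_h:=a\sqrt h,\qquad
f_h(\zeta):=hf(\zeta/\sqrt h).
$$
Each of the three terms of the energy is multiplied by $h^{1-N}$. We denote by
$z_h(t)$, $\theta_h(t)$, $\xi_h(t)$, $W_h(t)$, $\ell_h(t)$, $\fs_h(t)$ the
quantities \eqref{vars} for this evolution at the node $t^h$, and by
$\bar\theta_h$ its initial density $\theta_{-1}$. Thus
$\fs_h(t)=h^{1-N}\Es_h(t)+\hn(\partial_N\Om)$, and by \eqref{infconv}
\begin{equation}
\label{split}
W_h(t)=\|\xi_h(t)\|^2+a_h\|\nabla v_h(t)-\xi_h(t)\|_{L^1}+a_h|D^cv_h(t)|(\Om).
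\end{equation}
We extend $\bar\theta$ by $1$ on $\partial_N\Om$ and by $0$ outside
$\bar\Gamma\cup\partial_N\Om$. Then $\bar\theta_h\to\bar\theta$ in $L^1(\hn)$, and
$\bar\theta_h\le\theta_h(s)\le\theta_h(t)$ for $s\le t$.

Using $\theta_{i-1}\le\theta_i$ in \eqref{stepmin}, and summing \eqref{stepen}
with the help of \eqref{squares}, we get
\begin{gather}
\label{minh}
W_h(t)\le\|\nabla w+\nabla g(t^h)\|^2+\int_{S(w)}(1-\theta_h(t))\,d\hn
\qquad\text{for all }w\in Y,\\
\label{enh}
\fs_h(t)\le\fs_h(0)+2\int_0^{t^h}(\xi_h(\tau),\nabla\dot g(\tau))\,d\tau
+V\sigma(\delta_h).
\end{gather}
Taking $w=0$ in \eqref{minh}, and in \eqref{stepmin} for $i=0$, we deduce
\begin{equation}
\label{bounds}
\|\xi_h(t)\|^2\le W_h(t)\le M^2,\qquad
\fs_h(t)\le(M+V)^2+\hn(\bar\Gamma)+\hn(\partial_N\Om).
\end{equation}

\begin{lemma}
\label{sublem}
For $s\le t$ the sequence $z_h(s)$ is subordinate to $(\theta_h(t))$, with
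$\eta_h=\xi_h(s)-\nabla g(s^h)$. It is bounded in $BV(\R^N)$ uniformly in $s$.
\end{lemma}

\begin{proof}
We have $\|z_h(s)\|_\infty\le2C$ and $\|\eta_h\|\le2M$. By concavity
$r/\varphi_h(r)$ is nondecreasing. Distinguishing $r\le\eps$ from $r>\eps$, we find
for every $\eps>0$
$$
\omega_h:=\sup_{0<r\le4C}\frac{r(1-\varphi_h(r))}{\varphi_h(r)}
\le\frac{\eps+4C(1-\varphi_h(\eps))}{\varphi_h(\eps)} .
$$
The right side tends to $\eps$, so $\omega_h\to0$. Since
$\theta_h(t)\ge\varphi_h(|[z_h(s)]|)$, we have
$(1-\theta_h(t))|[z_h(s)]|\le\omega_h\theta_h(t)$. By \eqref{split} and
\eqref{bounds}, the quantity in \eqref{sub} satisfies
$\rho_h\le M^2/a_h+\omega_h\ell_h(T)\to0$. The bound in $BV$ follows from
\eqref{bvbound}.
\end{proof}

We call a countable set $B\subseteq[0,T]$ {\it admissible} for a subsequence if,
along that subsequence, $z_h(s)$ has a limit $z(s)$ in $L^1$ for every $s\in B$. By
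a diagonal argument, every countable set is admissible for some subsequence. For
all $t\in[0,T]$ we then define
$$
J(t):=\bigcup_{s\in B,\ s\le t}S(z(s)),\qquad
\theta(t):=\bar\theta\lor\1_{J(t)},\qquad \ell(t):=\int\theta(t)\,d\hn,
$$
and for $t\in B$ we put $\xi(t):=\nabla z(t)+\nabla g(t)$ and
$\fs(t):=\|\xi(t)\|^2+\ell(t)$. Limits and cluster points will always refer to the
chosen subsequence.

If $\tau\in[0,T]$ and $z$ is a cluster point of $z_h(\tau)$ in $L^1$, then
$B\cup\{\tau\}$ is admissible for a further subsequence, with $z(\tau)=z$. We refer
to this as {\it adjoining} $(\tau,z)$. It replaces $\theta(t)$ by
$\theta(t)\lor\1_{S(z)}$ for $t\ge\tau$, and leaves it unchanged for $t<\tau$.

\begin{lemma}
\label{minlem}
Let $B$ be admissible and $t\in B$. Then $z(t)\in Y$,
\begin{equation}
\label{convt}
\ell(t)\le\liminf_h\ell_h(t),\qquad W_h(t)\to\|\xi(t)\|^2,\qquad
\xi_h(t)\to\xi(t)\ \text{ strongly in }L^2,
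\end{equation}
and
\begin{equation}
\label{mint}
\|\xi(t)\|^2\le\|\nabla w+\nabla g(t)\|^2+\int_{S(w)}(1-\theta(t))\,d\hn
\qquad\text{for all }w\in Y .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{sublem}, Propositions \ref{closure} and \ref{transfer} apply to the
densities $\theta_h(t)$ and the sequences $z_h(s)$, $s\in B\cap[0,t]$. The first
gives $z(t)\in Y$ and $\xi_h(t)\weak\xi(t)$ weakly in $L^2$. It also shows that
every weak$^*$ cluster point $\mu$ of the measures $\theta_h(t)\hn$ dominates each
$\hn\res S(z(s))$, and therefore $\hn\res J(t)$. As $\theta_h(t)\ge\bar\theta_h$,
we have $\mu\ge\bar\theta\hn$ too. Hence $\mu\ge\theta(t)\hn$, which proves the
inequality in \eqref{convt}.

Let $w\in Y$ make the right side of \eqref{mint} finite. Then $\hn(S(w))<+\infty$,
because $\ell(t)<+\infty$. We test \eqref{minh} with the functions $w_h$ of
Proposition \ref{transfer}, use $1-\theta_h(t)\le1-\bar\theta_h$, and let first
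$h\to+\infty$ and then $\eps\to0$. This yields
$$
\limsup_hW_h(t)\le\|\nabla w+\nabla g(t)\|^2
+\int_{S(w)\setminus J(t)}(1-\bar\theta)\,d\hn,
$$
and the right side is that of \eqref{mint}. On the other hand
$$
\|\xi(t)\|^2\le\liminf_h\|\xi_h(t)\|^2\le\limsup_h\|\xi_h(t)\|^2\le\limsup_hW_h(t).
$$
So \eqref{mint} holds. The choice $w=z(t)$ shows that $\|\xi_h(t)\|^2$ and $W_h(t)$
both tend to $\|\xi(t)\|^2$, and \eqref{convt} follows.
\end{proof}

\begin{lemma}
\label{enlem}
Let $B$ be admissible and dense, with $0,T\in B$. Then for all but countably many
$\tau$ the fields $\xi_h(\tau)$ have a limit in $L^2$, again denoted by
$\xi(\tau)$. For every $t\in B$
\begin{equation}
\label{balance}
\ell_h(t)\to\ell(t),\qquad
\fs(t)=\fs(0)+2\int_0^t(\xi(\tau),\nabla\dot g(\tau))\,d\tau .
\end{equation}
Moreover
\begin{equation}
\label{min0}
\fs(0)\le\|\nabla w+\nabla g(0)\|^2+\int\bar\theta\lor\1_{S(w)}\,d\hn
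\qquad\text{for all }w\in Y .
\end{equation}
\end{lemma}

\begin{proof}
The function $\ell$ is finite and nondecreasing. If $s\le t$ and $t\in B$, then
$\theta(t)=1$ on $S(z(t))$, so that
\begin{equation}
\label{cost}
\int_{S(z(t))}(1-\theta(s))\,d\hn\le\ell(t)-\ell(s).
\end{equation}

Let $\tau<T$ be a continuity point of $\ell$, and let $z$ be a cluster point of
$z_h(\tau)$. For $t\in B$ with $t>\tau$, put $d:=\nabla z-\nabla z(t)$ and
$b:=\nabla g(t)-\nabla g(\tau)$. We adjoin $(\tau,z)$ and use \eqref{mint} twice,
keeping the symbols $\theta$ and $\ell$ for the original set $B$. At time $t$ the
competitors $z(t)+r(z-z(t))$, $r\in\R$, have no surface cost, whence
$(\xi(t),d)=0$. At time $\tau$ the new density is at least $\theta(\tau)$, so the
competitor $z(t)$ and \eqref{cost} give
$$
\|\xi(t)-b+d\|^2\le\|\xi(t)-b\|^2+\ell(t)-\ell(\tau).
$$
Therefore $\|d\|^2\le2\|b\|\,\|d\|+\ell(t)-\ell(\tau)$, and $d\to0$ as
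$t\searrow\tau$. In other words
\begin{equation}
\label{right}
\nabla z+\nabla g(\tau)=\lim_{t\searrow\tau,\ t\in B}\xi(t)\qquad\text{in }L^2 .
\end{equation}
The right side does not depend on $z$. By compactness and Lemma \ref{minlem}, every
subsequence of $\xi_h(\tau)$ has a further subsequence converging to it. This
proves the first assertion, with $\xi(\tau)$ given by \eqref{right}. Being an
a.e.\ limit of step functions, $\xi$ is measurable, and $\|\xi(\tau)\|\le M$.

By \eqref{convt} we have $\fs(t)\le\liminf_h\fs_h(t)$ for $t\in B$. By
\eqref{stepmin} with $i=0$, the right side of \eqref{min0} is at least
$\limsup_h\fs_h(0)$. This proves \eqref{min0} and, for $w=z(0)$, that
$\fs_h(0)\to\fs(0)$. Dominated convergence in \eqref{enh} now gives
\begin{equation}
\label{above}
\fs(t)\le\liminf_h\fs_h(t)\le\limsup_h\fs_h(t)
\le\fs(0)+2\int_0^t(\xi(\tau),\nabla\dot g(\tau))\,d\tau .
\end{equation}

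Conversely, let $0=s_0<\dots<s_k=t$ be points of $B$ with mesh at most $\delta$. We
test \eqref{mint} at time $s_{i-1}$ with $z(s_i)$. By \eqref{cost},
$$
\fs(s_{i-1})\le\|\xi(s_i)-(\nabla g(s_i)-\nabla g(s_{i-1}))\|^2+\ell(s_i).
$$
Expanding the square, summing and using \eqref{squares}, we obtain
$$
\fs(t)\ge\fs(0)+2\sum_{i=1}^k\int_{s_{i-1}}^{s_i}(\xi(s_i),\nabla\dot g(\tau))\,d\tau
-V\sigma(\delta).
$$
By \eqref{right} and dominated convergence, as $\delta\to0$ the right side tends to
the last member of \eqref{above}. So equality holds throughout \eqref{above}. Since
$W_h(t)\to\|\xi(t)\|^2$, we get \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Points (a) and (b) follow from \eqref{bounds} and Lemma \ref{sublem}.

The functions $\ell_h$ are nondecreasing and uniformly bounded. By Helly's theorem,
a subsequence converges everywhere to a nondecreasing function $\lambda$. Let $B$
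be a countable dense set containing $0$, $T$ and the discontinuities of $\lambda$,
and pass to a further subsequence for which $B$ is admissible. This is the
subsequence in (c). By Lemma \ref{enlem} we have $\ell=\lambda$ on $B$.

Let $t\notin B$, and let $z$ be any cluster point of $z_h(t)$. Lemma \ref{enlem},
applied after adjoining $(t,z)$, gives the last equality in
$$
\lambda(t)=\sup_{s\in B,\ s<t}\ell(s)\le\int\theta(t)\,d\hn
\le\int\theta(t)\lor\1_{S(z)}\,d\hn=\lambda(t).
$$
Hence $\ell(t)=\lambda(t)$ and $S(z)\tsub\{\theta(t)=1\}$: adjoining $(t,z)$ does
not change $\theta(t)$. It follows that \eqref{mint} and the identity in
\eqref{balance} hold at $t$ with $z(t):=z$. In particular $z$ minimizes
$\|\nabla w+\nabla g(t)\|^2$ on the linear space
$\{w\in Y:S(w)\tsub\{\theta(t)=1\}\}$. By strict convexity all the cluster points
have the same gradient, so \eqref{convt} holds without further extraction. We fix
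one of them as $z(t)$. Now \eqref{convt}, \eqref{mint} and \eqref{balance} hold for
every $t\in[0,T]$.

Define $v(t):=z(t)+g(t)$ in $\Om$ and $K(t):=\{\theta(t)=1\}\setminus\partial_N\Om$.
These sets are rectifiable, increase with $t$, and contain
$\{x\in\bar\Gamma:\bar\theta(x)=1\}$. This is (Q1). For $v\in SBV(\Om)$ and
$w=(v-g(t))\1_\Om$ we have, by \eqref{ext},
\begin{gather*}
\int_{S(w)}(1-\theta(t))\,d\hn=\int_{\Sg{g(t)}{v}\setminus K(t)}(1-\bar\theta)\,d\hn,\\
\ell(t)-\hn(\partial_N\Om)=\hn(K(t))+\int_{\bar\Gamma\setminus K(t)}\bar\theta\,d\hn .
\end{gather*}
When $\bar\theta=1$ on $\bar\Gamma$, the right sides are
$\hn(\Sg{g(t)}{v}\setminus K(t))$ and $\hn(K(t))$. Thus \eqref{mint} is (Q3), and
\eqref{balance} gives (Q4) and \eqref{surfconv}. Subtracting $\int\bar\theta\,d\hn$
from both sides of \eqref{min0} we obtain (Q2). The assertions on the cluster
points of $v_h(t)$ are those just proved for $z_h(t)$. Finally, by \eqref{convt}
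the last two terms of \eqref{split} tend to $0$. This gives
$\nabla v_h(t)\to\nabla v(t)$ in $L^1$ and \eqref{bulkconv}.
\end{proof}

\section{Two auxiliary propositions}
\label{aux}
In this section $\theta_h:\R^N\to[0,1]$ are arbitrary Borel functions with
$\sup_h\int\theta_h\,d\hn<+\infty$. For a sequence subordinate to $(\theta_h)$, the
symbols $\eta_h$ and $\rho_h$ are as in \eqref{sub}.

\begin{proposition}
\label{closure}
Let $z_h$ be subordinate to $(\theta_h)$, and let $z_h\to z$ in $L^1$. Then
$z\in Y$, $\eta_h\weak\nabla z$ weakly in $L^2$, and $\hn\res S(z)\le\mu$ for every
weak$^*$ cluster point $\mu$ of the measures $\theta_h\hn$.
\end{proposition}

\begin{proof}
It is enough to argue along a subsequence for which $\theta_h\hn\weakst\mu$ and
$\eta_h\weak\eta$. Let $\beta\in C^1(\R;[0,1])$ have bounded derivative. At the jump
points of $z_h$,
$$
|\beta(z_h^+)-\beta(z_h^-)|\le\theta_h+\|\beta'\|_\infty(1-\theta_h)|[z_h]| .
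$$
By (F2), the measure $|D\beta(z_h)-\beta'(z_h)\eta_h\leb|$ is therefore bounded by
$\theta_h\hn$ plus a measure of mass $\|\beta'\|_\infty\rho_h$. Since
$\beta(z_h)\to\beta(z)$ and $\beta'(z_h)\to\beta'(z)$ in $L^2_{\rm loc}$, in the
limit we get $|D\beta(z)-\beta'(z)\eta\leb|\le\mu$. By (F2) again, this reads
$$
|\beta'(\tilde z)|\,m+|\beta(z^+)-\beta(z^-)|\,\hn\res S(z)\le\mu,
\qquad m:=|\nabla z-\eta|\leb+|D^cz| .
$$
Take $\beta(s)=(1+\sin ks)/2$ and $\beta(s)=(1+\cos ks)/2$, and add the two
inequalities. As $|\sin|+|\cos|\ge1$, we find $km\le4\mu$ for every $k>0$. Hence
$m=0$, that is, $z\in Y$ and $\eta=\nabla z$.

Next, for rational $p<q$, take $\beta=0$ on $]-\infty,p]$ and $\beta=1$ on
$[q,+\infty[$. Then $\mu$ dominates $\hn$ on the set of jump points at which $[p,q]$
lies between $z^-$ and $z^+$. These countably many sets cover $\hn$-almost all of
$S(z)$.
\end{proof}

\begin{proposition}[Transfer of jump]
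\label{transfer}
Let $J=\bigcup_jS(z^j)$, where each of the countably many functions $z^j$ is the
$L^1$ limit of a sequence subordinate to $(\theta_h)$. Let $w\in Y$ with
$\nabla w\in L^2$ and $\hn(S(w))<+\infty$, and let $\eps>0$. Then there are
$w_h\in Y$ such that, for $h$ large,
$$
\|\nabla w_h-\nabla w\|\le\eps,\qquad
\int_{S(w_h)}(1-\theta_h)\,d\hn\le\int_{S(w)\setminus J}(1-\theta_h)\,d\hn+\eps .
$$
\end{proposition}

\begin{proof}
We may assume that $w$ is bounded. Indeed, replacing $w$ by $k\tanh(w/k)$ with $k$
large changes $\nabla w$ arbitrarily little in $L^2$ and does not enlarge $S(w)$.

\smallskip
{\it Step 1: compact pieces.}
By a {\it graph} we mean a set $G=\{x_N=\Phi(x')\}$, in suitable orthonormal
coordinates, with $\Phi\in C^1(\R^{N-1})$ and $\nabla\Phi$ bounded. Consider a graph
$G$, one of the functions $z=z^j$, and rationals $p<q$. With these data associate
the Borel set of the points $x\in G$ such that
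\begin{equation}
\label{piece}
\begin{gathered}
x\text{ is a jump point of $w$ and of $z$, with normals orthogonal to $G$,}\\
\text{and $[p,q]$ lies between $z^-(x)$ and $z^+(x)$.}
\end{gathered}
\end{equation}
By (F1), countably many such sets cover $\hn$-almost all of $S(w)\cap J$, which has
finite measure. We make them disjoint and use inner regularity. This gives disjoint
compact sets $\Sigma_1,\dots,\Sigma_n$, each contained in one of these sets, with
\begin{equation}
\label{exhaust}
\hn\big((S(w)\cap J)\setminus(\Sigma_1\cup\dots\cup\Sigma_n)\big)\le\eps/2 .
\end{equation}

\smallskip
{\it Step 2: the construction near one piece.}
Let $\Sigma$ be one of the pieces, with data $G,z,p,q$, and let $z_h\to z$ be
subordinate to $(\theta_h)$. The map $R(x',x_N):=(x',2\Phi(x')-x_N)$ is a $C^1$
Lipschitz involution which fixes $G$ pointwise and preserves volume. By (F4),
$\hat w:=w\circ R$ is a bounded $SBV$ function with $\nabla\hat w\in L^2(\R^N;\R^N)$
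and $\hn(S(\hat w))<+\infty$. At $x\in\Sigma$, its blow-up is that of $w$ composed
with $DR(x)$, which exchanges the two sides of the tangent plane to $G$. So
$\hat w$ has the two values of $w$ on the opposite sides.

For $r>0$ let $U:=\{x:{\rm dist}(x,\Sigma)<r\}$, and choose $\chi\in C^1_c(U;[0,1])$
with $\chi=1$ on $\Sigma$. Put $y_h:=z+\chi(z_h-z)$. Let $c\in\,]p,q[$ be a level, to
be chosen in Step 3, for which $E:=\{z>c\}$ and $E_h:=\{y_h>c\}$ have finite
perimeter. We define
$$
A_h:=E\,\triangle\,E_h,\qquad w_h:=w+(\hat w-w)\1_{A_h}.
$$
Up to a Lebesgue null set, $A_h\subseteq\{y_h\ne z\}\subseteq\Om\cap{\rm supp}\,\chi$.
By (F4) we deduce that $w_h\in Y$, that $w_h=w$ outside ${\rm supp}\,\chi$, and that
\begin{equation}
\label{grad}
\|\nabla w_h-\nabla w\|\le\|\nabla\hat w-\nabla w\|_{L^2(U)} .
\end{equation}
We claim that
\begin{equation}
\label{cancel}
S(w_h)\subseteq\partial^*E_h\cup
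\Big(\big(\partial^*E\cup S(w)\cup S(\hat w)\big)\setminus\Sigma\Big).
\end{equation}
Let $x$ lie outside the right side. Then $\1_{E_h}$ blows up to $0$ or $1$ at $x$.
If $x\notin\Sigma$, the functions $\1_E$, $w$ and $\hat w$ also blow up to constants,
and so does $w_h$. If $x\in\Sigma$, then by \eqref{piece} the set $E$ blows up to one
of the two half-spaces bounded by the tangent plane to $G$. Hence $A_h$ blows up to
one of them too, say $H$. Let $\alpha$ be the value of the blow-up of $w$ outside
$H$. It is also the value of the blow-up of $\hat w$ in $H$. As $w_h$ equals
$\hat w$ in $A_h$ and $w$ elsewhere, it blows up to the constant $\alpha$. In both
cases $x\notin S(w_h)$, and \eqref{cancel} is proved.

\smallskip
{\it Step 3: the choice of the level.}
Let $\Lambda:=\sup_h\|\eta_h\|$. By \eqref{sub} we have
$\int_U(1-\theta_h)\,d|Dz_h|\le\Lambda|U|^{1/2}+\rho_h$. Since
$Dy_h=\chi Dz_h+(1-\chi)Dz+(z_h-z)\nabla\chi\,\leb$, it follows that
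$$
\int_U(1-\theta_h)\,d|Dy_h|\le\Lambda|U|^{1/2}+|Dz|(U\setminus\Sigma)+o(1),
$$
where $o(1)\to0$ as $h\to+\infty$ with $r$ fixed. By (F3), applied to $y_h$ and to $z$,
\begin{multline*}
\int_p^q\Big[\int_{U\cap\partial^*\{y_h>c\}}(1-\theta_h)\,d\hn
+\hn\big(\partial^*\{z>c\}\cap(U\setminus\Sigma)\big)\Big]\,dc\\
\le\Lambda|U|^{1/2}+2|Dz|(U\setminus\Sigma)+o(1).
\end{multline*}
Almost every level is allowed in Step 2, so we can choose one, $c=c_h$, at which the
bracket does not exceed its mean value. Then \eqref{cancel} gives
\begin{multline}
\label{surf}
\limsup_h\int_{S(w_h)\cap U}(1-\theta_h)\,d\hn\\
\le\frac{\Lambda|U|^{1/2}+2|Dz|(U\setminus\Sigma)}{q-p}
+\hn\big((S(w)\cup S(\hat w))\cap(U\setminus\Sigma)\big).
\end{multline}
As $r\searrow0$ the sets $U$ decrease to $\Sigma$, and $|\Sigma|=0$. Hence the right
sides of \eqref{grad} and \eqref{surf} tend to $0$.

\smallskip
{\it Step 4: conclusion.}
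Fix $r$ so small that the neighborhoods $U_1,\dots,U_n$ of the pieces are disjoint
and that, for each piece, the right sides of \eqref{grad} and \eqref{surf} are less
than $\eps/(2n)$. Let now $w_h$ be obtained from $w$ by performing all the $n$
modifications. Then $w_h\in Y$ and $\|\nabla w_h-\nabla w\|\le\eps$. For $h$ large,
the part of $S(w_h)$ in $\bigcup_iU_i$ contributes at most $\eps/2$ to
$\int_{S(w_h)}(1-\theta_h)\,d\hn$. The remaining part is contained in
$S(w)\setminus\bigcup_i\Sigma_i$, and by \eqref{exhaust} it contributes at most
$\int_{S(w)\setminus J}(1-\theta_h)\,d\hn+\eps/2$.
\end{proof}

\end{document}
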